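# A short proof of Verdier duality and Morita invariance for the homology of étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results of Crainic and Moerdijk on the homology of étale groupoids, with no Hausdorff assumption and over any commutative ring. Verdier duality follows because each term of the bar construction is an exact functor preserving sums. Poincaré duality and Morita invariance follow, independently of this, by transposing the bar complex. Transposition reduces Morita invariance to the case of discrete groupoids.

## 1. Introduction

Fix a commutative ring $k$. Sheaves are sheaves of $k$-modules. A *space* is a topological space covered by locally compact Hausdorff open sets of cohomological dimension at most some integer $d$. Here dimension is measured by compactly supported cohomology, which for paracompact sets gives the usual notion [Br, II.16]. This is the standing hypothesis of Crainic and Moerdijk [CM, 1.8], without paracompactness.

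For an étale groupoid $G$, let $G_n$ be the space of strings $x_0\leftarrow\dots\leftarrow x_n$. Let $\mathrm{Mod}(G)$ be the Grothendieck abelian category of $G$-sheaves. Cohomology $H^*(G;-)$ is the derived functor of invariant sections. The homology $H_*(G;-)$ and the functor $L\varphi_!$ of [CM] are recalled in §2 and §4. Complexes are graded cohomologically, with $C_n=C^{-n}$.

**Theorem.** *Let $\varphi:K\to G$ be a homomorphism of étale groupoids.*

**(A) Verdier duality.** *There is a functor $\varphi^!$ taking bounded below complexes $I$ of injective $G$-sheaves to bounded below complexes of injective $K$-sheaves. For every complex $A$ of $K$-sheaves there are natural isomorphisms of complexes*
$$\mathrm{Hom}_K(A,\varphi^!I)\cong \mathrm{Hom}_G(L\varphi_!A,I),\qquad \varphi_*\mathcal Hom_K(A,\varphi^!I)\cong\mathcal Hom_G(L\varphi_!A,I).$$

**(B) Poincaré duality.** *If $k$ is a field and $G_0$ is a topological $d$-manifold with orientation sheaf $or$, then naturally $H^{p+d}(G;or)\cong H_p(G;k)^\vee$ for all $p\in\mathbb Z$.*

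**(C) Morita invariance.** *If $\varphi$ is a Morita equivalence, it induces an isomorphism $H_*(K;\varphi^*A)\to H_*(G;A)$ for every $G$-sheaf $A$.*

**(D) Leray spectral sequence.** *For every $K$-sheaf $A$ there is a natural spectral sequence*
$$E^2_{pq}=H_p(G;L_q\varphi_!A)\Longrightarrow H_{p+q}(K;A).$$

### Previous work

These statements are Theorem 5.12, Corollary 5.13, Corollary 4.6 and Theorem 4.4 of [CM], where (A) and (B) are stated over fields of characteristic zero. All references to [CM], and comparisons with it, concern the arXiv version.

The proof there begins with a long Mayer–Vietoris sequence and a direct image $f_!$ for non-Hausdorff spaces. It obtains (C) from (D). It then builds $\varphi^!$ by hand, proves an underived adjunction, derives it using a further resolution, and obtains (B) from (A). I know no simpler published proof in this generality, and recent papers such as [PY] and [QSW] use the original construction.

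There are other approaches in special cases:

- Crainic and Moerdijk [CM2] reprove Poincaré duality in the smooth case, after comparison theorems with Čech–de Rham complexes.
- Miller [Mi] treats the homology of ample groupoids and its functoriality by module theory.
- Bunke, Schick and Spitzweck [BSS, 6.3.2] prove Verdier duality for representable proper maps of finite cohomological dimension between locally compact stacks.

Six-functor formalisms can also be extended to stacks by general, much heavier, machinery [Hö, Sch].

### What is new

The contribution is the proof, which makes three simplifications.

1. **No long Mayer–Vietoris sequence is needed.** On a non-Hausdorff space, $\Gamma_c$ is both a cokernel of exact functors and a subfunctor of an exact functor. Hence it is exact (§2).
2. **Parts (B) and (C) need no relative theory.** Their proofs use no $f_!$, $L\varphi_!$, $\varphi^!$, comma groupoids or Leray spectral sequence (§3).
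3. **The functor $\varphi^!$ need not be built by hand.** We take adjoints of the terms of the bar construction, which are exact, rather than of its zeroth homology, which is not. No sheaf axiom, action or injectivity has to be checked, and no further resolution is needed (§4). This also avoids an incorrect injectivity claim in [CM, 5.7], as explained in §5.

Several ingredients are borrowed. Tensoring with a flat c-soft resolution and taking termwise adjoints is the method of Verdier and Deligne for spaces and schemes ([KS1, §3.1], [SGA4, XVIII.3.1]). The flabby dual of a c-soft sheaf goes back to Borel and Moore, and was used for groupoids by Crainic [Cr, 4.8–4.9]. The first half of Lemma 3 is Haefliger's description of cohomology (see [AC, §2]). The contraction proving (D) is that of [CM], applied to spaces instead of stalks.

We use the definitions of [CM] but none of its results. We assume neither Verdier duality for spaces nor Morita invariance of sheaf cohomology.

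## 2. Compact supports and homology

We use these textbook facts about a locally compact Hausdorff space $W$ ([Br, II.9, II.16], [KS1, §2.5]).

- **(F1)** Being c-soft is a local property. It holds for flabby sheaves. It is preserved by direct sums, by restriction to locally closed subsets, and by extension by zero from them.
- **(F2)** $\Gamma_c(W;-)$ preserves direct sums, and short exact sequences of c-soft sheaves.
- **(F3)** A section of a c-soft sheaf with compact support in a union of open sets $U_i$ is a finite sum of sections with compact supports in the $U_i$.
- **(F4)** If $\dim W\le d$ and $S_{d-1}\to\dots\to S_0\to A\to0$ is exact with all $S_i$ c-soft, then $A$ is c-soft.

A sheaf $S$ on a space $X$ is *c-soft* if it is so on every Hausdorff open set. By locality, (F1) and (F4) hold on $X$, and étale pullback preserves c-softness. For c-soft $S$, following [CM, 7.2], let
$$\Gamma_c(X;S)\subset\prod_{x\in X}S_x$$
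be the span of the extensions by zero of the modules $\Gamma_c(W;S)$, for $W\subset X$ Hausdorff and open.

**Lemma 1.** (a) *For every open cover $X=\bigcup U_i$, the sequence*
$$\bigoplus_{i,j}\Gamma_c(U_i\cap U_j;S)\to\bigoplus_i\Gamma_c(U_i;S)\to\Gamma_c(X;S)\to0$$
*is exact, where the first map is the difference of the two inclusions.*

(b) *On c-soft sheaves, $\Gamma_c(X;-)$ preserves direct sums and exact complexes, and hence quasi-isomorphisms.*

*Proof.* (a) Surjectivity follows from (F3). An element of the cokernel of the first map is represented by sections $a_1,\dots,a_n$, where $a_\nu\in\Gamma_c(W_\nu;S)$ and $W_\nu$ is a Hausdorff open subset of some $U_{i(\nu)}$. Suppose that $\sum a_\nu=0$ in $\Gamma_c(X;S)$.

The support of $a_n$ is the set where its germ is nonzero, so it lies in $\bigcup_{\nu<n}W_\nu$. By (F3), $a_n=\sum_{\nu<n}b_\nu$ with $b_\nu\in\Gamma_c(W_n\cap W_\nu;S)$. Our element is therefore also represented by the $n-1$ sections $a_\nu+b_\nu$. By induction it is zero.

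(b) Take the $U_i$ Hausdorff. By (a) and (F2), $\Gamma_c(X;-)$ preserves sums and is right exact on short exact sequences of c-soft sheaves. It preserves injections because it is a subfunctor of $S\mapsto\prod_xS_x$. Finally, an exact complex of c-soft sheaves has c-soft cycles by (F4), so it breaks into such short exact sequences. ∎

Let $G^\delta$ be $G$ with the discrete topology. A $G^\delta$-module $E=(E_x)_{x\in G_0}$ gives a flabby $G$-sheaf
$$\Pi E:\ U\mapsto\prod_{x\in U}E_x .$$
The functor $\Pi$ is right adjoint to the exact faithful functor $F\mapsto F^\delta=(F_x)$.

**Lemma 2.** (a) *If $S$ is a flat c-soft sheaf on a space, then $A\otimes S$ is c-soft for every sheaf $A$.*

(b) *There is a resolution $0\to k\to\Omega^0\to\dots\to\Omega^d\to0$ by flat c-soft $G$-sheaves. For any such resolution and any complex $A$, the map $A\to A\otimes\Omega$ is a quasi-isomorphism.*

*Proof.* (a) Resolve $A$ on the left by sums of sheaves $k_U$, with $U$ open. Tensoring with $S$ resolves $A\otimes S$ by sums of the c-soft sheaves $S_U$. Apply (F4).

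(b) A bounded exact complex of flat modules stays exact after tensoring with any complex. This gives the last assertion. Together with (a), it also reduces existence to the case $k=\mathbb Z$.

In that case, iterate the embedding $F\to\Pi F^\delta$ to form the Godement resolution of $\mathbb Z$, and truncate it in degree $d$. The terms are c-soft by (F1) and (F4). They are torsion-free, because $\Pi$ preserves this property and $F\to\Pi F^\delta$ splits on stalks. ∎

We omit evident pullbacks of sheaves from the notation. An étale map $e:Y\to X$ induces *summation along the fibres*,
$$e_*:\Gamma_c(Y;S)\to\Gamma_c(X;S),\qquad (e_*a)(x)=\sum_{e(y)=x}a(y).$$
This is well defined by Lemma 1(a), applied to a cover of $Y$ by open sets on which $e$ is injective. It is functorial in $e$.

Let $S$ be a c-soft $G$-sheaf. The action identifies its pullbacks to $G_n$ along the different vertices. The face maps $d_i:G_n\to G_{n-1}$, which delete a vertex, are étale. The *bar complex* is
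$$B_n(G;S)=\Gamma_c(G_n;S),\qquad\partial=\sum(-1)^i(d_i)_* .$$
For a complex $S$, write $B(G;S)$ for the direct sum total complex. For a sheaf or complex $A$, put
$$H_p(G;A)=H_p\,B(G;A\otimes\Omega).$$

By Lemma 1(b) and the filtration by $n$, the functor $B(G;-)$ preserves quasi-isomorphisms of c-soft complexes. Any c-soft resolution $A\to S$ gives quasi-isomorphisms $S\to S\otimes\Omega\leftarrow A\otimes\Omega$, so it may be used in place of $A\otimes\Omega$. Thus this is the homology of [CM, 3.4].

## 3. Poincaré duality and Morita invariance

We need only two properties of a Morita equivalence $\varphi:K\to G$. First, $K^\delta\to G^\delta$ is an equivalence of categories. Second, $K_0\to G_0$ is étale, and hence so is each $K_n\to G_n$. For the second, recall that $K_0\times_{G_0}G_1\to G_0$ is étale by definition [CM, 1.5], and restrict it to the open set of pairs $(y,1_{\varphi(y)})$.

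For a $G$-sheaf $F$, let $C^n(G;F)=\Gamma(G_n;F)$, with differential $\sum(-1)^id_i^*$. For a complex $F$, write $C(G;F)$ for the total complex.

**Lemma 3.** *Let $F$ be a bounded below complex of $G$-sheaves that are flabby on $G_0$. Then $C(G;F)$ computes the hypercohomology $H^*(G;F)$. A Morita equivalence induces a quasi-isomorphism $C(G;F)\to C(K;\varphi^*F)$.*

*Proof.* If $E$ is an injective $G^\delta$-module, then $\Pi E$ is injective by adjunction. Every $G$-sheaf embeds in such a sheaf. So there is a quasi-isomorphism $F\to F'$ to a bounded below complex whose terms have this form.

Flabbiness is local, so étale pullback preserves it. Flabby sheaves are acyclic on any topological space [Go, II.3–4]. Hence $F\to F'$ induces a quasi-isomorphism on sections over each $G_n$ and each $K_n$. We may therefore assume $F=F'$.

Now $\Gamma(G_n;\Pi E)=\prod_{G_n}E_{x_0}$. That is,
$$C^\bullet(G;\Pi E)=C^\bullet(G^\delta;E),\qquad\text{and likewise}\qquad C^\bullet(K;\varphi^*\Pi E)=C^\bullet(K^\delta;\varphi^*E).$$
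These are ordinary cochain complexes of discrete groupoids. Since $E$ is injective, the first has cohomology only in degree zero, where it gives the invariant sections of $\Pi E$. This proves the first claim. The second follows because an equivalence of discrete groupoids induces an isomorphism in cohomology. ∎

Fix an injective $k$-module $J$. For a c-soft sheaf $S$, put
$$DS(U)=\mathrm{Hom}_k(\Gamma_c(U;S),J).$$
This is a sheaf by Lemma 1(a). It is flabby because $J$ is injective and extension by zero is one-to-one.

The construction is local. So for étale $e$ we have $De^*S=e^*DS$, and the transpose of $e_*$ is pullback of sections. Both statements are checked on open sets where $e$ is injective. In particular, $D$ takes c-soft $G$-sheaves to flabby $G$-sheaves, and
$$\mathrm{Hom}_k(B(G;S),J)=C(G;DS)\tag{1}$$
for every bounded complex $S$ of c-soft $G$-sheaves.

**Proof of (B).** Take $J=k$ and $S=\Omega$. By (1) and Lemma 3,
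$$H_p(G;k)^\vee=H^p(G;D\Omega).$$
On an open set $U\cong\mathbb R^d$, the cohomology of $D\Omega(U)$ in degree $-q$ is $H^q_c(U;k)^\vee$. This is zero for $q\ne d$. For $q=d$ it is $or(U)$ by definition, compatibly with restrictions and with the local homeomorphisms by which $G$ acts. So the only cohomology $G$-sheaf of $D\Omega$ is $or$, in degree $-d$. Hence $H^p(G;D\Omega)=H^{p+d}(G;or)$. ∎

**Proof of (C).** Put $S=A\otimes\Omega$. Since $\varphi$ is étale, $\varphi^*S$ is a c-soft resolution of $\varphi^*A$. Summation along the fibres gives a chain map
$$B(K;\varphi^*S)\to B(G;S).$$
By (1), its transpose is $C(G;DS)\to C(K;\varphi^*DS)$, which is a quasi-isomorphism by Lemma 3. Take $J=\mathrm{Hom}_{\mathbb Z}(k,\mathbb Q/\mathbb Z)$. Then $\mathrm{Hom}_k(-,J)$ is exact and faithful, so the chain map is itself a quasi-isomorphism. ∎

## 4. Verdier duality

### The definition of $L\varphi_!$

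A *flabby cosheaf* is a covariant functor on open sets whose transition maps are injective and which satisfies the exactness in Lemma 1(a) for all covers of open sets. On a locally compact Hausdorff space $W$, every flabby cosheaf is $\Gamma_c(-;F)$ for a functorially determined c-soft sheaf $F$. Its stalks are $F_x=\Gamma_c(W;F)/\Gamma_c(W\setminus\{x\};F)$ [Br, V.1].

Let $f:Y\to X$ be continuous and let $S$ be c-soft on $Y$. By Lemma 1(a), $U\mapsto\Gamma_c(f^{-1}U;S)$ is a flabby cosheaf. The corresponding sheaves on the Hausdorff open subsets of $X$ glue to a c-soft sheaf $f_!S$. This is the definition in [CM, 7.9]. It is local on $X$, so it commutes with étale base change. Moreover,
$$\Gamma_c(U;f_!S)=\Gamma_c(f^{-1}U;S),\qquad (f_!S)_x=\Gamma_c(f^{-1}(x);S).\tag{2}$$
The first formula passes from Hausdorff $U$ to all open $U$ by Lemma 1(a). For the second, let $W$ be a Hausdorff open neighbourhood of $x$ and put $Z=f^{-1}(x)$. Apply Lemma 1(b) on $f^{-1}W$ to $0\to S_{Y\setminus Z}\to S\to S_Z\to0$.

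Given $\varphi:K\to G$, let $Y_n=K_n\times_{G_0}G_1$ be the space of strings
$$(y_0\leftarrow\dots\leftarrow y_n,\ \ \varphi(y_n)\leftarrow x).$$
It has an étale map $\alpha$ to $K_0$, given by $y_0$, and a map $\beta$ to $G_0$, given by $x$. For a c-soft $K$-sheaf $S$, put
$$B_n(\varphi;S)=\beta_!\alpha^*S .$$
The groupoid $G$ acts on $Y_n$ by composition with the last arrow, so this is a $G$-sheaf by étale base change. Deleting $y_i$ is an equivariant étale map $Y_n\to Y_{n-1}$ over $G_0$. Summation along these maps makes $B_\bullet(\varphi;S)$ a complex. As in [CM, 4.2], define
$$L\varphi_!A=\mathrm{Tot}\,B_\bullet(\varphi;A\otimes\Omega),\qquad L_q\varphi_!A=\mathcal H_q(L\varphi_!A),$$
where $\Omega$ is now a resolution as in Lemma 2 for $K$.

By (2) and Lemma 1(b), $\mathrm{Tot}\,B_\bullet(\varphi;-)$ preserves quasi-isomorphisms of c-soft complexes. So, as in §2, any other c-soft resolution gives a quasi-isomorphic result. In particular, if $A$ is already c-soft, the natural map $\mathrm{Tot}\,B_\bullet(\varphi;A)\to L\varphi_!A$ is a quasi-isomorphism. It remains one after applying $\mathrm{Hom}_G(-,I)$.

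### Proof of (A)

For a $K$-sheaf $A$, the term of $L\varphi_!A$ in homological degree $m$ is
$$T_m(A)=\bigoplus_{n-q=m}B_n(\varphi;A\otimes\Omega^q).$$
It vanishes for $m<-d$. By (2), its stalk at $x$ is a sum of modules $\Gamma_c(\beta^{-1}(x);A\otimes\Omega^q)$. By Lemmas 1(b) and 2(a), therefore,

> $T_m:\mathrm{Mod}(K)\to\mathrm{Mod}(G)$ is exact and preserves direct sums.

A colimit-preserving functor between Grothendieck categories has a right adjoint, by the special adjoint functor theorem [KS2, §8.3]. Let $T^m$ be the right adjoint of $T_m$. It preserves injectives because $T_m$ is exact. The differentials $T_{m+1}\to T_m$ transpose to differentials $T^m\to T^{m+1}$. Put
$$\varphi^!I=\mathrm{Tot}\,T^\bullet(I^\bullet).$$
This complex is bounded below, and each term is a finite sum of injectives. The adjunctions
$$\mathrm{Hom}_K(A^i,T^mI^j)\cong\mathrm{Hom}_G(T_mA^i,I^j)$$
commute with all three differentials. Totalizing, with the usual signs, gives the first isomorphism of (A).

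For the sheaf version we need the projection formula, for a $G$-sheaf $M$:
$$T_m(A)\otimes M\ \xrightarrow{\ \sim\ }\ T_m(A\otimes\varphi^*M).\tag{3}$$
The map multiplies by local sections of $M$. It uses the isomorphism $\beta^*M\cong\alpha^*\varphi^*M$ given by transport along the string from $x$ to $\varphi(y_0)$. By associativity of the action, it respects the face maps and the $G$-action.

On the stalk at $x$, with $Z=\beta^{-1}(x)$ and $N=M_x$, it is a sum of maps
$$\Gamma_c(Z;A\otimes\Omega^q)\otimes N\to\Gamma_c(Z;A\otimes N\otimes\Omega^q).$$
As functors of the module $N$, both sides are right exact and preserve sums. They agree for $N=k$, which proves (3).

Hence, for sheaves $A$ and $I$, and naturally in $M$,
$$\begin{aligned}\mathrm{Hom}_G(M,\varphi_*\mathcal Hom(A,T^mI))&=\mathrm{Hom}_K(A\otimes\varphi^*M,T^mI)\\&=\mathrm{Hom}_G(T_m(A)\otimes M,I)\\&=\mathrm{Hom}_G(M,\mathcal Hom(T_mA,I)).\end{aligned}$$
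Apply Yoneda's lemma and totalize, using that $\varphi_*$ preserves products. ∎

## 5. The Leray spectral sequence and the original $\varphi^!$

Both remaining arguments use an extra degeneracy. If étale maps $h$ satisfy $d_0h=\mathrm{id}$ and $d_{i+1}h=hd_i$, then $\partial h_*+h_*\partial=\mathrm{id}$ on compactly supported sections.

**Proof of (D).** Let $S$ be a c-soft $K$-sheaf and fix $q$. By étale base change and (2),
$$B_p(G;B_q(\varphi;S))=\Gamma_c(Z_p;S),$$
where
$$Z_p=\{(y_0\leftarrow\dots\leftarrow y_q,\ \ \varphi(y_q)\leftarrow x_0\leftarrow\dots\leftarrow x_p)\}.$$
The face $d_i$ deletes $x_i$. Augment by $Z_{-1}=K_q$. Inserting the identity arrow of $\varphi(y_q)$ is an extra degeneracy, and it is étale because every $Z_p$ is étale over $K_q$. So
$$B_\bullet(G;B_q(\varphi;S))\to B_q(K;S)$$
is a quasi-isomorphism. This augmentation is natural in $S$ and commutes with deleting the $y_j$. Totalizing gives
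$$H_*(G;L\varphi_!A)\cong H_*(K;A).$$

Now filter the chain complex $L\varphi_!A$ by its canonical truncations. The successive quotients are quasi-isomorphic to the sheaves $L_q\varphi_!A$, placed in homological degree $q$. Apply the exact functor $B(G;-\otimes\Omega_G)$, where $\Omega_G$ is the resolution for $G$. Both resolutions are bounded, so the resulting filtration is finite in each degree. Its spectral sequence is the one stated. ∎

It remains to check that our $\varphi^!$ agrees with the one constructed in [CM]. This is not needed for the Theorem.

For $V\subset K_0$ open, let $k[V]$ be the $K$-sheaf whose stalk at $y$ is free on the arrows $v\leftarrow y$ with $v\in V$. It satisfies $\mathrm{Hom}_K(k[V],F)=F(V)$. Put $P_n^q(V)=B_n(\varphi;k[V]\otimes\Omega^q)$. Then (A) gives
$$(\varphi^!I)(V)=\mathrm{Hom}_G(\mathrm{Tot}\,P(V),I).$$
The complex of [CM, 5.6, 5.11] is defined by
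$$(\varphi^!_{\rm CM}I)(V)=\mathrm{Hom}_G\big(\mathrm{coker}(P_1^\bullet(V)\to P_0^\bullet(V)),\,I\big).$$
In both complexes, restriction and the $K$-action are induced by morphisms between the sheaves $k[V]$. So projection to the cokernel defines a map $\varphi^!_{\rm CM}I\to\varphi^!I$ of complexes of $K$-sheaves.

**Proposition.** *This map is a quasi-isomorphism on every open set $V$.*

*Proof.* Since $I$ is bounded below and injective, it suffices to show that each stalk $P^q_\bullet(V)_x$ is exact in positive degrees. Let $E_n$ be the space of strings
$$(v\leftarrow y_0\leftarrow\dots\leftarrow y_n,\ \ \varphi(y_n)\leftarrow x),\qquad v\in V.$$
It is étale over $\beta^{-1}(x)$, and the pullback of $k[V]$ to $\beta^{-1}(x)$ is the free sheaf on $E_n$.

Cover $E_n$ by open sets $O$ that map injectively to $\beta^{-1}(x)$. The sum of the sheaves $k_O$ surjects onto that free sheaf. So by Lemmas 1(b) and 2(a), $P^q_n(V)_x$ is the span of the modules $\Gamma_c(O;\Omega^q)$ in the product of the stalks of $\Omega^q$ over $E_n$. In other words, $P^q_n(V)_x=\Gamma_c(E_n;\Omega^q)$.

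The face $d_i$ deletes $y_i$, and inserting the identity arrow of $v$ is an extra degeneracy. This proves exactness in positive degrees. ∎

**Remark.** Thus $\varphi^!I$ is an injective resolution of $\varphi^!_{\rm CM}I$. The latter need not consist of injectives, contrary to the last sentence of [CM, 5.7].

For example, let $K$ be the group $\mathbb Z$, let $G$ be trivial, and take $A=I=\Omega=k=\mathbb R$. Then $\varphi^!_{\rm CM}I$ is the trivial module $\mathbb R$ in degree zero. So $\mathrm{Hom}_K(A,\varphi^!_{\rm CM}I)$ has no cohomology in degree one, whereas
$$H^1\mathrm{Hom}_G(L\varphi_!A,I)=H_1(\mathbb Z;\mathbb R)^\vee=\mathbb R .$$
With $\varphi^!_{\rm CM}$, the left side of [CM, 5.12] must therefore be read as a derived Hom. In that form the statement follows from (A) and the Proposition. With our $\varphi^!$ it holds as written.

## References

- **[AC]** L. Accornero, M. Crainic, *Haefliger's differentiable cohomology*, arXiv:2012.07777.
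- **[Br]** G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.
- **[BSS]** U. Bunke, T. Schick, M. Spitzweck, *Periodic twisted cohomology and T-duality*, arXiv:0805.1459.
- **[Cr]** M. Crainic, *Cyclic cohomology of étale groupoids; the general case*, arXiv:funct-an/9712001.
- **[CM]** M. Crainic, I. Moerdijk, *A homology theory for étale groupoids*, arXiv:math/9905011; J. Reine Angew. Math. 521 (2000), 25–46.
- **[CM2]** M. Crainic, I. Moerdijk, *Čech–De Rham theory for leaf spaces of foliations*, arXiv:math/0012069.
- **[Go]** R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.
- **[Hö]** F. Hörmann, *Six-functor-formalisms on higher stacks*, arXiv:2204.02927.
- **[KS1]** M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- **[KS2]** M. Kashiwara, P. Schapira, *Categories and Sheaves*, Springer, 2006.
- **[Mi]** A. Miller, *Ample groupoid homology and étale correspondences*, arXiv:2304.13473.
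- **[PY]** V. Proietti, M. Yamashita, *Homology and K-theory of dynamical systems IV. Further structural results on groupoid homology*, arXiv:2310.09928.
- **[QSW]** Y. Qiao, B. K. So, H. Wang, *An invariant higher index pairing under Morita equivalence for proper étale groupoids*, arXiv:2611.11982.
- **[Sch]** P. Scholze, *Six-Functor Formalisms*, arXiv:2510.26269.
- **[SGA4]** M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, tome 3, Lecture Notes in Math. 305, Springer, 1973; Exposé XVIII by P. Deligne.
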